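\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\numberwithin{equation}{section}

\title{A family of exceptional 5-webs and the law of tangents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pirio and Tr\'epreau showed that four pencils of parallel lines in harmonic position, together with the level curves of $\operatorname{sn}x\operatorname{sn}y$, form an exceptional $5$-web, and they determined when two such webs are equivalent. We give a short proof of both statements. It rests on one identity, an elliptic law of tangents, which follows from Liouville's theorem. This identity yields both the abelian relations and the equivalence $\tau\mapsto-2/\tau$. The moduli are then read off the poles and residues of a logarithmic derivative.
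\end{abstract}

\maketitle

\section{Introduction}

All functions are complex analytic, and $(x,y)$ are the coordinates of $\C^2$. The level curves of a function $u$ form a foliation $\F(u)$. A $d$-web $\T(u_1,\dots,u_d)$ is an unordered set of $d$ pairwise transverse germs of foliations $\F(u_j)$. Two webs are \emph{equivalent} if a germ of biholomorphism carries one onto the other.

An \emph{abelian relation} is an identity $\sum F_j(u_j)=\mathrm{const}$, the $F_j$ being taken modulo constants. The dimension of the space of these relations is the \emph{rank}. By Bol's inequality \cite{BB} it is at most $(d-1)(d-2)/2$, which is $6$ for $d=5$. The bound is attained by \emph{algebraic} webs, those dual to a plane algebraic curve. All we need to know about these is that their leaves are straight. A web of maximal rank that is not equivalent to an algebraic web is \emph{exceptional}.

Bol found the first exceptional web in the 1930s. In 2004, following three examples of Pirio \cite{Pi}, Pirio and Tr\'epreau \cite{PT} obtained a one-parameter family of exceptional webs of the form
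\[
\T[u]:=\T(x,\ y,\ x+y,\ x-y,\ u(x,y)),
\]
and classified its members up to equivalence. The purpose of this note is a simpler proof of their theorem, stated below as Theorem \ref{main}.

Section 2 contains three elementary lemmas on the webs $\T[u]$, and Section 3 proves the theorem. Section 4, which is not needed for it, applies the same lemmas to the five limit webs of \cite{PT}. The converse result of \cite[\S4]{PT}, which lists the exceptional $\T[u]$ with $u=a(x)+b(y)$, is a separate statement and is not treated here.

\smallskip
The webs themselves go back to Buzano \cite{Bu}, who did not determine their rank. In \cite{PT} the rank comes from a product formula for theta functions, and non-algebraizability from the converse of Abel's theorem. The classification uses the addition formulas and the differential equation of the Jacobi functions, three changes of modulus, and the theory of the modular function $k^2(\tau)$. Pereira and Pirio \cite{PP} later derived the rank from a general theorem on webs on tori, and refer to Pirio and Tr\'epreau for the classification. None of these tools is needed below. Apart from Bol's inequality, we use only Liouville's theorems and the parity, zeros and translation rules of $\theta_1/\theta_4$.

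Several ingredients are borrowed. The law of tangents is a rewriting of a three-term relation in \cite[\S3]{PT}. The reduction to affine maps is the strategy of \cite[\S2]{PT}. Lemma \ref{rank} is the easy half of a criterion in \cite[\S4]{PT}, where it is also shown, by integrating a differential system, that two three-term relations force maximal rank. Lemma \ref{curved} is the classical uniqueness argument for linearizations of $4$-webs (see \cite{BB,He} and \cite[Prop.~2.1]{PP}). Describing level $2$ modular groups by pairs of lattices is standard. The simplification comes from writing the identity so that its right side is visibly another member of the family, and from using a pair of lattices, in place of the modulus $k$, as the invariant of the web.

\section{Three lemmas on the webs $\T[u]$}

Put $\T_0=\T(x,y,x+y,x-y)$ and $\Box=\partial_x^2-\partial_y^2$. A point is \emph{admissible} if $u$ is holomorphic there and
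\[
u_xu_y(u_x^2-u_y^2)\neq0,
\]
so that $\T[u]$ is a web at that point. A line of $\T_0$ along which $u$ is constant (possibly $\infty$) contains no admissible point. Call a function \emph{split} if it has the form $a(x)+b(y)$.

\begin{lemma}\label{rank}
Suppose that $F_1',F_2',F_3'$ are linearly independent and that each $\Box F_i(u)$ is split. Then $\T[u]$ has rank $6$.
\end{lemma}

\begin{proof}
Write $\Box F_i(u)=a''(x)-b''(y)$. Then $F_i(u)-a(x)-b(y)$ solves the wave equation, so it is a function of $x+y$ plus a function of $x-y$. This gives three abelian relations, independent modulo those of $\T_0$. The web $\T_0$ has three more: the two linear ones and $(x+y)^2+(x-y)^2=2x^2+2y^2$.
\end{proof}

Call a foliation \emph{curved} if its leaves are not all straight. The leaves of $\alpha(x)\,dx+\beta(y)\,dy=0$, with $\alpha\beta\not\equiv0$, satisfy
\begin{equation}\label{test}
\frac{d^2y}{dx^2}=\frac{\alpha^2}{\beta}\bigl((1/\alpha)'(x)+(1/\beta)'(y)\bigr).
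\end{equation}
Such a foliation is therefore curved whenever $1/\alpha$ is not an affine function.

\begin{lemma}\label{curved}
If $\F(u)$ is curved, then $\T[u]$ is not equivalent to a web with straight leaves.
\end{lemma}

\begin{proof}
For a local biholomorphism $\phi$ and a parametrized curve $\gamma$,
\[
\det\bigl((\phi\circ\gamma)',(\phi\circ\gamma)''\bigr)=\det(d\phi)\det(\gamma',\gamma'')+C(\gamma'),
\]
where $C(\xi)=\det\bigl(d\phi(\xi),d^2\phi(\xi,\xi)\bigr)$ is, at each point, a binary cubic form. If $\phi$ keeps the leaves of $\T_0$ straight, then $C$ vanishes in four directions, so $C=0$. But then $\phi\circ\gamma$ is straight only if $\gamma$ is.
\end{proof}

\begin{lemma}\label{affine}
Let $\F(u)$ and $\F(\tilde u)$ be curved, and let $\phi$ be an equivalence from $\T[u]$ to $\T[\tilde u]$. Then $\phi$ is affine, preserves $\T_0$, and carries $\F(u)$ to $\F(\tilde u)$. If it also preserves $\F(x)$, it has the form $(x,y)\mapsto(cx+x_0,\ c'y+y_0)$.
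\end{lemma}

\begin{proof}
At least three pencils $\F(l_i)$ of $\T_0$ are sent to pencils $\F(m_i)$ of $\T_0$, where $l_i,m_i$ are linear forms. Thus $m_i\circ\phi=G_i(l_i)$ for $i=1,2,3$. There is a relation $\sum c_im_i=0$ with all $c_i\ne0$, whence $\sum c_iG_i(l_i)=0$. Differentiating along $\ker l_2$ and then along $\ker l_3$ gives $G_1''=0$. Likewise $G_2''=0$, so $\phi$ is affine. It must therefore match the two curved foliations and preserve $\T_0$.

If $\phi$ preserves $\F(x)$, it acts on slopes $dy/dx$ by an affine map permuting $-1,0,1$. This map fixes their mean $0$, so $\phi$ preserves $\F(y)$ too.
\end{proof}

When $u$ and $\tilde u$ are meromorphic on $\C^2$, the identity $du\wedge d(\tilde u\circ\phi)=0$ extends to all of $\C^2$. An equivalence of germs is then an equivalence of the global singular webs.

\section{Elliptic functions and exceptional webs}

For $\tau$ in the upper half-plane $\HH$, put $q=e^{i\pi\tau}$ and
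\[
f_\tau(x)=\frac{\theta_1(x,\tau)}{\theta_4(x,\tau)}
=\frac{-i\sum_{n\in\Z}(-1)^nq^{(n+1/2)^2}e^{i(2n+1)x}}{\sum_{n\in\Z}(-1)^nq^{n^2}e^{2inx}},
\qquad u_\tau(x,y)=f_\tau(x)f_\tau(y).
\]
Let $\Gamma$ be the group generated by $\tau\mapsto\tau+2$ and $\tau\mapsto\tau/(\tau+1)$. Let $G$ be the group generated by $\Gamma$ and $\tau\mapsto\tau^*:=-2/\tau$.

\begin{theorem}[Pirio--Tr\'epreau]\label{main}
For every $\tau\in\HH$, the web $\T[u_\tau]$ is exceptional at each admissible point. The webs $\T[u_\tau]$ and $\T[u_{\tau'}]$ are equivalent if and only if $\tau'\in G\tau$.
\end{theorem}

As in \cite{PT}, the second assertion is meant in the strong sense. If $\tau'\in G\tau$, an affine automorphism of $\C^2$ preserving $\T_0$ carries one global web onto the other. Conversely, if some germ of one is equivalent to some germ of the other, then $\tau'\in G\tau$.

\smallskip
Consider the lattices
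\[
A_\tau=\pi\Z+\tfrac{\pi\tau}{2}\Z\ \supset\ B_\tau=\pi\Z+\pi\tau\Z\ \supset\ 2A_\tau ,
\]
each of index $2$ in the preceding one. We drop the subscript when it is $\tau$. We use the following basic facts \cite[Ch.~XXI]{WW}: $f$ is odd and meromorphic, its zeros are simple and are the points of $B$, and
\[
f(x+\pi)=-f(x),\qquad f(x+\pi\tau/2)=1/f(x).
\]
Hence $f$ is $2A$-periodic and is periodic up to sign under $B$. Its poles are simple and are the points of $A\smallsetminus B$. After the translation $y\mapsto y+\pi\tau/2$, we may replace $u_\tau$ by
\[
v_\tau(x,y)=f(x)/f(y).
\]
The fifth foliation is then defined by
\begin{equation}\label{form}
d\log v=g(x)\,dx-g(y)\,dy,\qquad g=f'/f .
\end{equation}
It is curved by \eqref{test}, since $1/g$ is periodic and non-constant.

\begin{lemma}[Law of tangents]\label{tangents}
With $h(x)=f_{\tau^*}(x/\tau)$,
\begin{equation}\label{law}
\frac{f(x)+f(y)}{f(x)-f(y)}=\frac{h(x+y)}{h(x-y)} .
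\end{equation}
\end{lemma}

The trigonometric model is $f(x)=\sin x$, $h(x)=\tan(x/2)$.

\begin{proof}
We have $\tau A_{\tau^*}=B$ and $\tau B_{\tau^*}=2A$. So $h$ is odd and is periodic up to sign under $2A$, with simple zeros on $2A$ and simple poles on $\pi+2A$.

It suffices to treat a fixed $y$ with $2y\notin B$. Both sides are $2A$-periodic in $x$. Modulo $2A$, the function $f$ has order two and $f(\pi-y)=f(y)$. So the left side has simple poles at $x=y$ and $x=\pi-y$, simple zeros at $x=-y$ and $x=\pi+y$, and no other zeros or poles. The same is true of the right side. Their quotient is constant by Liouville's theorem, and both sides equal $-1$ at $x=0$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{main}]
The function $v$ is constant along the lines $x\in A$, $y\in A$ and $x\pm y\in B$, so an admissible point lies on none of them. At such a point $f(x)$, $f(y)$ and $h(x\pm y)$ are finite and nonzero, and $v\neq\pm1$ by \eqref{law}. Thus $U=\log v$ is a holomorphic defining function of the fifth foliation, with $\sinh U\ne0$. For any $F$,
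\begin{equation}\label{chain}
\Box F(U)=F''(U)\,N+F'(U)\,\Box U,\qquad N=g(x)^2-g(y)^2 .
\end{equation}
We apply Lemma \ref{rank} to three functions.

\begin{enumerate}
\item $F_1(U)=U$. It is split, hence so is $\Box U$.
\item $F_2(U)=\log\coth(U/2)$. By \eqref{law} it equals $\log h(x+y)-\log h(x-y)$, so $\Box F_2(U)=0$. Since $F_2'=-1/\sinh$, formula \eqref{chain} turns this into $\Box U=N\coth U$.
\item $F_3(U)=\log\sinh U$. By \eqref{chain} and the previous item,
\[
\Box F_3(U)=\Bigl(\coth^2U-\frac1{\sinh^2U}\Bigr)N=N,
\]
which is split.
\end{enumerate}
The derivatives $1$, $-1/\sinh$, $\coth$ are linearly independent, so the rank is $6$. By Lemma \ref{curved}, the web is exceptional.
\end{proof}

For the second assertion we need to express $\Gamma$ in terms of lattices.

\begin{lemma}\label{lattices}
There is $\lambda\in\C^*$ with $(A_\tau,B_\tau)=(\lambda A_\rho,\lambda B_\rho)$ if and only if $\rho\in\Gamma\tau$.
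\end{lemma}

\begin{proof}
The equality $B_\tau=\lambda B_\rho$ means that $(\lambda\rho,\lambda)=(a\tau+b,\ c\tau+d)$ for some $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\Z)$. Then $\lambda A_\rho=B_\tau+\frac\pi2(a\tau+b)\Z$, and this is $A_\tau$ exactly when $b$ is even (which forces $a$ to be odd).

It remains to see that the homographies with $b$ even form the group $\Gamma$. They form a group containing the two generators of $\Gamma$. Right multiplication by these generators or their inverses changes $(a,b)$ into $(a,b\pm2a)$ or $(a\pm b,b)$. As long as $b\neq0$, one of these moves lowers $|a|+|b|$, because $a$ is odd and $b$ is even. When $b=0$, the homography is a power of $\tau\mapsto\tau/(\tau+1)$.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem \ref{main}]
\emph{Sufficiency.} Let $\rho\in\Gamma\tau$, and take $\lambda$ as in Lemma \ref{lattices}. The functions $f_\tau(\lambda x)$ and $f_\rho(x)$ are $2A_\rho$-periodic with the same zeros and poles, so they are proportional. Hence $v_\tau(\lambda x,\lambda y)=v_\rho(x,y)$. Next, \eqref{law} reads
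\[
\frac{v_\tau+1}{v_\tau-1}=v_{\tau^*}\circ S_\tau,\qquad S_\tau(x,y)=\Bigl(\frac{x+y}\tau,\frac{x-y}\tau\Bigr).
\]
So $S_\tau$ carries $\T[v_\tau]$ onto $\T[v_{\tau^*}]$, exchanging the pairs $\{\F(x),\F(y)\}$ and $\{\F(x+y),\F(x-y)\}$. All the generators of $G$ are thus realized by affine maps preserving $\T_0$.

\emph{Necessity.} By Lemma \ref{affine}, an equivalence of germs is an affine map $\phi$ that preserves $\T_0$ and carries $\F(v_\tau)$ to $\F(v_{\tau'})$. Compose it, as needed, with $S_{\tau'}$ and with $(x,y)\mapsto(y,x)$, which only inverts $v$. We obtain an equivalence from $\T[v_\tau]$ to $\T[v_\rho]$ that preserves $\F(x)$, where $\rho=\tau'$ or $\rho=(\tau')^*$. By Lemma \ref{affine} it has the form $(cx+x_0,\ c'y+y_0)$. By \eqref{form},
\[
\frac{c\,g_\rho(cx+x_0)}{g_\tau(x)}=\frac{c'g_\rho(c'y+y_0)}{g_\tau(y)},
\]
so both sides are a nonzero constant.

The poles of $g_\tau$ are the points of $A_\tau$, with residue $1$ on $B_\tau$ and $-1$ on its other coset. The same holds for $\rho$. Therefore $x\mapsto cx+x_0$ maps $A_\tau$ onto $A_\rho$, and $B_\tau$ onto a coset of $B_\rho$. Taking differences of points gives $cA_\tau=A_\rho$ and $cB_\tau=B_\rho$. By Lemma \ref{lattices}, $\rho\in\Gamma\tau$, and so $\tau'\in G\tau$.
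\end{proof}

\section{The five limit webs}

\begin{theorem}[Pirio--Tr\'epreau]
The five functions $u$ in the table below define pairwise inequivalent exceptional webs $\T[u]$.
\end{theorem}

\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
 & u & F_1,\ F_2,\ F_3 & \alpha(x) & \text{lines}\\ \hline
\text{(A)} & \tanh x\tanh y & \log u,\ \log(1+u),\ \log(1-u) & 2/\sinh 2x & \infty,\infty,\infty,\infty\\
\text{(B)} & \sin x\sin y & \log u,\ u,\ u^2 & \cot x & \infty,\infty,0,0\\
\text{(C)} & e^x+e^y & \log u,\ u,\ u^2 & e^x & 0,0,0,\infty\\
\text{(D)} & x^2-y^2 & \log u,\ u,\ u^2 & 2x & 0,0,1,1\\
\text{(E)} & x^2+y^2 & u,\ u^2,\ u^3 & 2x & 0,0,0,0
\end{array}
\]

\begin{proof}
The logarithms are defined at admissible points, since their arguments vanish only along lines of $\T_0$. In each row, one of the $F_i(u)$ is itself split. For the other two, in order, $\Box F_i(u)$ equals
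\begin{itemize}
\item[(A)] $\cosh^{-2}y-\cosh^{-2}x$ in both cases;
\item[(B)] $0$ and $2(\sin^2y-\sin^2x)$;
\item[(C)] $0$ and $4(e^{2x}-e^{2y})$;
\item[(D)] $0$ and $16(x^2-y^2)$;
\item[(E)] $8(x^2-y^2)$ and $24(x^4-y^4)$.
\end{itemize}
So the rank is $6$ by Lemma \ref{rank}. The differential of the split function is $\alpha(x)\,dx+\beta(y)\,dy$, and $1/\alpha$ is not affine. By \eqref{test} and Lemma \ref{curved}, the webs are exceptional.

The last column counts, in the pencils $\F(x)$, $\F(y)$, $\F(x+y)$, $\F(x-y)$, the lines along which $u$ is constant, that is, the lines invariant under $\F(u)$. By Lemma \ref{affine}, an equivalence preserves these four numbers up to order. They distinguish the five rows.
\end{proof}

\begin{thebibliography}{WW}

\bibitem[BB]{BB} W. Blaschke and G. Bol, \emph{Geometrie der Gewebe}, Springer, Berlin, 1938.

\bibitem[Bu]{Bu} P. Buzano, \emph{Tipi notevoli di 5-tessuti di curve piane}, Boll. Un. Mat. Ital. (2) \textbf{1} (1939), 7--11.

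\bibitem[He]{He} A. H\'enaut, \emph{Sur la lin\'earisation des tissus de $\C^2$}, Topology \textbf{32} (1993), 531--542.

\bibitem[Pi]{Pi} L. Pirio, \emph{Sur les tissus plans de rang maximal et le probl\`eme de Chern}, C. R. Acad. Sci. Paris, Ser. I \textbf{339} (2004), 131--136.

\bibitem[PP]{PP} J. V. Pereira and L. Pirio, \emph{The classification of exceptional CDQL webs on compact complex surfaces}, arXiv:0806.3290.

\bibitem[PT]{PT} L. Pirio and J.-M. Tr\'epreau, \emph{Une famille de 5-tissus plans exceptionnels}, arXiv:math/0407268. See also \emph{Tissus plans exceptionnels et fonctions th\^eta}, Ann. Inst. Fourier \textbf{55} (2005), 2209--2237. Section numbers and comparisons above refer to the preprint.

\bibitem[WW]{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
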